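# Quantum Markov blankets of nearly linear size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Only a bounded part of an environment can hold locally accessible quantum information about a small system. Qi and Ranard proved a general form of this statement. For any channel from a $d$-level system to many outputs, every region $R$ outside an excluded set $Q$, the quantum Markov blanket, sees the result of one fixed measurement up to error $\epsilon$ in diamond norm. Their bound on $|Q|$ grows as $d^6\ln d$, and later work lowered this to $d^4\ln d$. We prove that $|Q|\le 8d\ln d\,|R|/\epsilon^2$ suffices, and that this is optimal up to a factor $O(\ln d)$ for all $|R|$ and all $1/d\le\epsilon\le1/2$. A single blanket and a single measurement serve regions of every size. For states, the entropy of the system in the Qi–Ranard bound can be replaced by its relative entropy of entanglement with the environment. For bosonic inputs of bounded mean energy, we determine the blanket size up to logarithms. The proof combines an unbiased measurement of a vector with the maximum principle.

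## 1 Introduction

Quantum Darwinism traces the objectivity of classical facts to the records that a system leaves in its environment [1]. Many observers can read these records, so monogamy of entanglement suggests that the records are classical. Brandão, Piani and Horodecki [2] showed that this holds for arbitrary dynamics: for most fragments of a large environment, the channel from the system to the fragment is close to a measure-and-prepare channel, and the measurement is the same for all of them.

Qi and Ranard [3] showed that the exceptional fragments can be confined to a set $Q$ whose size does not grow with the environment. For a system of dimension $d$, regions of $|R|$ fragments and diamond-norm error $\epsilon$, they obtained $|Q|\le 2d^6\ln d\,|R|/\epsilon^2$, with a variant of order $d^5\ln d$. They asked for the true dependence on $d$ and for an extension to infinite dimension. The best bound we have found in the literature is $|Q|\le16d^4\ln d\,|R|/\epsilon^2$, due to Corrêa, Lami and Palazuelos [4].

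These arguments first control a Choi state in a norm defined by local measurements. They then pay one dimensional factor to reach the trace norm and another to reach the diamond norm. Neither conversion can be improved by more than a constant in general.

We avoid both conversions. Theorem 1 gives $|Q|\le8d\ln d\,|R|/\epsilon^2$, and Theorem 4 gives channels that require $|Q|\ge d|R|/(48\epsilon^2)$. At fixed accuracy, the blanket size is therefore linear in $d$ up to a logarithm. Theorems 2 and 3 treat states and energy-constrained inputs.

The idea is as follows. If no small blanket exists, then every small set of outputs leaves an entanglement witness on the remaining outputs. We multiply a sequence of these witnesses into an operator-valued analytic function. Its action on a product vector can be simulated by measuring the regions one at a time while updating a classical vector in $\mathbb C^d$, so it does not increase the norm of such a vector. The maximum principle then bounds the total violation of the witnesses by the entanglement between system and environment. The dimension enters the variance of the simulation only once.

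Section 2 fixes notation and Section 3 states the results. Section 4 proves the upper bounds, using three lemmas from Appendix A. Section 5 gives the examples behind the lower bounds.

## 2 Review

Logarithms are natural, and identity factors are usually omitted. Systems are finite-dimensional unless stated otherwise, and $d=\dim A$. A *region* is a nonempty subset $R\subset\{B_1,\dots,B_n\}$.

For an operator $W$ on $AR$ and a vector $\psi\in A$, we regard $W|\psi\rangle$ as a map from $R$ to $AR$. We write $W[\psi]=\langle\psi|W|\psi\rangle$, which is an operator on $R$.

### 2.1 Choi operators and norms

The Choi operator of a Hermiticity-preserving map $\Phi$ from $A$ to $R$ is $J(\Phi)=\sum_{a,b}|a\rangle\langle b|\otimes\Phi(|a\rangle\langle b|)$. We also call its first tensor factor $A$.

Suppose $\Phi$ acts on half of a pure, possibly subnormalized, state whose marginal on the input is $\tau^T$. The output is $\tau^{1/2}J(\Phi)\tau^{1/2}$, up to an isometry on the reference. The diamond norm $\|\Phi\|_\diamond$ is the largest trace norm of this output over density operators $\tau$ [5].

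The condition $-\tau\le W\le\tau$ holds exactly when $W=\tau^{1/2}C\tau^{1/2}$ for a Hermitian contraction $C$. Hence
$$
\|\tau^{1/2}J(\Phi)\tau^{1/2}\|_1=\max_{-\tau\le W\le\tau}\operatorname{Tr}WJ(\Phi). \tag{1}
$$

The one-way LOCC norm of a Hermitian operator $L$ on $AR$, with $R$ measured first, is
$$
\|L\|_{\mathrm{LOCC}_\leftarrow}=\sup\Big\{\operatorname{Tr}WL:\ W=\sum_yC_y\otimes\Pi_y\Big\}. \tag{2}
$$
Here $\{\Pi_y\}$ is a POVM on $R$ and the $C_y$ are Hermitian contractions on $A$. These operators $W$ form a convex set.

### 2.2 Measure-and-prepare channels and entanglement

A measure-and-prepare channel has the form
$$
\mathcal E_R(X)=\sum_\alpha\operatorname{Tr}(M_\alpha X)\,\sigma_R^\alpha, \tag{3}
$$
where $\{M_\alpha\}$ is a POVM and the $\sigma_R^\alpha$ are states. Its Choi operator is $\sum_\alpha M_\alpha^T\otimes\sigma_R^\alpha$, and its output is always separable from any reference system.

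For a state $\rho$ on $AB_1\dots B_n$, the relative entropy of entanglement is
$$
D_{\rm sep}(\rho)=\min_\sigma\operatorname{Tr}\rho(\ln\rho-\ln\sigma),
$$
where $\sigma$ ranges over states separable across $A:B_1\dots B_n$. It is convex and equals $S(A)$ on pure states [6]. By concavity of the entropy,
$$
D_{\rm sep}(\rho)\le S(A)\le\ln d. \tag{4}
$$

## 3 Main result

For a channel $\Lambda$ from $A$ to $B_1\dots B_n$, let $\Lambda_R$ be the reduced channel onto $R$.

**Theorem 1 (Blankets for channels).** *For every such channel and every $q>0$, there are a set of outputs $Q$ with $|Q|\le q$ and a POVM $\{M_\alpha\}$ on $A$ with the following property. For every region $R$ disjoint from $Q$, there are states $\sigma_R^\alpha$ for which the channel (3) satisfies*
$$
\|\Lambda_R-\mathcal E_R\|_\diamond\le\sqrt{8d\ln d\,\frac{|R|}{q}}. \tag{5}
$$

**Variations of Theorem 1.** The factor $\ln d$ can be replaced by $D_{\rm sep}(J(\Lambda)/d)$. As stated, the theorem also holds when the outputs are infinite-dimensional separable Hilbert spaces.

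**Remarks on Theorem 1.** The bound is independent of $n$ and of the output dimensions. In [3] the blanket and the measurement are chosen after $|R|$ is fixed, whereas here one choice works for all sizes.

Let $q^*(d,r,\epsilon)$ be the smallest integer such that every channel with a $d$-dimensional input has a blanket of at most that size, together with one POVM achieving error at most $\epsilon$ on all regions of size $r$ outside it. Theorem 1 gives
$$
q^*(d,r,\epsilon)\le\frac{8d\ln d}{\epsilon^2}\,r. \tag{6}
$$

The next result is the counterpart for states.

**Theorem 2 (Blankets for states).** *For every state $\rho$ on $AB_1\dots B_n$ and every $q>0$, there are a set $Q$ with $|Q|\le q$ and an ensemble $\{p_\alpha,\rho_A^\alpha\}$ with average $\rho_A$ with the following property. For every region $R$ disjoint from $Q$, there are states $\sigma_R^\alpha$ such that*
$$
\Big\|\rho_{AR}-\sum_\alpha p_\alpha\rho_A^\alpha\otimes\sigma_R^\alpha\Big\|_{\mathrm{LOCC}_\leftarrow}\le\sqrt{2D_{\rm sep}(\rho)\frac{|R|}{q}}. \tag{7}
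$$

Theorem 2 of [3] is this bound with $S(A)$ in place of $D_{\rm sep}(\rho)$, for one size $|R|$ at a time. It follows from (7) by (4). The new bound does not charge for classical correlations, and it vanishes for separable $\rho$.

**Variation of Theorem 2.** With a possibly different blanket and ensemble, the same statement holds in trace norm with error $\sqrt{8dD_{\rm sep}(\rho)|R|/q}$.

Now let $A$ have any dimension, and let $H\ge0$ be a Hamiltonian on $A$ with a ground state of energy zero. Write $N(\Delta)$ for the dimension of its spectral subspace for $[0,\Delta]$. Given $E>0$, the energy-constrained diamond norm allows only inputs of mean energy at most $E$, with an arbitrary reference. Define $q^*_{H,E}(r,\epsilon)$ as above, using this norm.

**Theorem 3 (Blankets under an energy constraint).** *Let $\Delta=64E/\epsilon^2$ and suppose $N(\Delta)<\infty$. Set*
$$
d_{\rm eff}=\sum_{E_i\le\Delta}\frac1{1+E_i/E},
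$$
*where the eigenvalues $E_i$ of $H$ are counted with multiplicity. Then*
$$
q^*_{H,E}(r,\epsilon)\le\frac{64\,d_{\rm eff}\ln N(\Delta)}{\epsilon^2}\,r. \tag{8}
$$

Finally, we have lower bounds.

**Theorem 4 (Lower bounds).** *Let $r\ge1$ and $0<\epsilon\le1/2$.*

*(a) If $\epsilon\ge1/d$, then $q^*(d,r,\epsilon)\ge dr/(48\epsilon^2)$.*

*(b) For every $H$ and $E$ as above, $q^*_{H,E}(r,\epsilon)\ge r\,\big(N(E/\epsilon^2)-1\big)$.*

By Theorems 3 and 4(b), bounded blankets exist for all $E$ and $\epsilon$ if and only if $N(\Delta)$ is finite for all $\Delta$. No growth condition on the spectrum is needed.

## 4 Proofs

All the upper bounds follow from one proposition. It applies to tests whose action on a vector of $A$ can be estimated by measuring $R$.

**Definition.** An operator $\Sigma\ge0$ on $A$ is a *variance bound* for a Hermitian operator $W$ on $AR$ if the following two conditions hold.

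- **(V1)** $W^2\le\Sigma$.
- **(V2)** For every $\psi\in A$ there are a finite POVM $\{\Pi_y\}$ on $R$ and vectors $u_y\in A$ such that
$$
W|\psi\rangle=\sum_y|u_y\rangle\otimes\Pi_y,\qquad\|u_y\|^2\le\langle\psi|\Sigma|\psi\rangle.
$$

The POVM may depend on $\psi$. If $\Sigma$ is a variance bound for $W$ and $\theta$ is real, then $\theta^2\Sigma$ is one for $\theta W$.

Lemma 1 in Appendix A shows that the tests in (2) have variance bound $\mathbb 1$. It also shows that a test with $-\eta\le W\le\eta$, where $\eta\ge0$ acts on $A$, has variance bound $4(\operatorname{Tr}\eta)\,\eta$.

**Proposition 1 (Blankets from variance bounds).** *Let $\rho$ be a state on $AB_1\dots B_n$, and let $v,q>0$. For each region $R$, let $\mathcal W_R$ be a nonempty convex set of Hermitian operators on $AR$. Suppose that each $W\in\mathcal W_R$ has a variance bound $\Sigma$ with $\operatorname{Tr}\rho_A\Sigma\le v$.*

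*Then there are a set $Q$ with $|Q|\le q$, an ensemble $\{p_\alpha,\rho_A^\alpha\}$ with average $\rho_A$, and states $\sigma_R^\alpha$ such that*
$$
\operatorname{Tr}W\Big(\rho_{AR}-\sum_\alpha p_\alpha\rho_A^\alpha\otimes\sigma_R^\alpha\Big)\le\epsilon_R:=\sqrt{2vD_{\rm sep}(\rho)\frac{|R|}q} \tag{9}
$$
*for all regions $R$ disjoint from $Q$ and all $W\in\mathcal W_R$.*

**Proof of Proposition 1.** Write $D=D_{\rm sep}(\rho)$. If $D=0$, then $\rho$ is separable and $Q=\emptyset$ works. Assume that $D>0$ and that the conclusion fails for every $Q$ with $|Q|\le q$.

*Step 1: a witness for each candidate blanket.* Set $\theta_R=\epsilon_R/2v$, and fix $Q$ with $|Q|\le q$. Lemma 3 provides a probability distribution $\pi_R$ on the regions disjoint from $Q$, tests $W_R\in\mathcal W_R$, and a Hermitian operator $Y$ on $A$. With $X_R=\theta_RW_R$, they satisfy
$$
\sum_R\pi_R\,\lambda_{\max}(X_R[\psi])\le\langle\psi|Y|\psi\rangle\quad\text{for all }\psi\in A, \tag{10}
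$$
$$
\sum_R\pi_R\operatorname{Tr}\rho X_R-\operatorname{Tr}\rho Y=\sum_R\pi_R\theta_R\epsilon_R. \tag{11}
$$
Choose a variance bound $\Sigma_R$ for $X_R$ with $\operatorname{Tr}\rho_A\Sigma_R\le\theta_R^2v$, and put $\Gamma=\sum_R\pi_R\Sigma_R$. All these objects depend on $Q$, which we suppress in the notation.

Since $\theta_R\epsilon_R-\theta_R^2v=D|R|/2q$, equation (11) gives
$$
\operatorname{Tr}\rho\Big(\sum_R\pi_RX_R-Y-\Gamma\Big)\ge\frac D{2q}\sum_R\pi_R|R|. \tag{12}
$$

*Step 2: an analytic product of witnesses.* For $z=x+it$ in the strip $0\le x\le1$, define an operator on $A$ by
$$
K(z)=zY+\tfrac12z(2-z)\Gamma.
$$
By (V1), $X_R\ge-\frac12(1+X_R^2)\ge-\frac12(1+\Sigma_R)$. So (10) implies $Y\ge-\frac12(1+\Gamma)$, and
$$
K+K^\dagger=2xY+(2x-x^2+t^2)\Gamma\ \ge\ -x+(x-x^2+t^2)\Gamma\ \ge\ -1.
$$
Thus $1+K(z)$ is invertible on the strip, and its inverse has norm at most $2$. Also $(1+K)^\dagger(1+K)\ge1+K+K^\dagger$, so
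$$
\langle\Phi|1+K+K^\dagger|\Phi\rangle\le\|\Psi\|^2\quad\text{whenever }\Phi=(1+K)^{-1}\Psi. \tag{13}
$$

We now define $F_Q(z)$ by downward induction on $|Q|$. If $|Q|>q$, set $F_Q(z)=1$. Otherwise use the objects attached to $Q$ in Step 1, and set
$$
F_Q(z)=\sum_R\pi_R\,F_{Q\cup R}(z)\,(1+zX_R)\,(1+K(z))^{-1}. \tag{14}
$$
The operator $F_Q(z)$ acts only on $A$ and the outputs outside $Q$. It is analytic on a neighborhood of the strip, grows at most polynomially on the strip, and satisfies $F_Q(0)=1$.

We claim that for every $Q$ and every real $t$:

1. $\|F_Q(it)\|\le1$.
2. $\langle\psi|F_Q(1+it)^\dagger F_Q(1+it)|\psi\rangle\le\|\psi\|^2\,\mathbb 1$ for every $\psi\in A$.
3. $F_Q'(0)$ is Hermitian, and $\operatorname{Tr}\rho F_Q'(0)\ge\frac D{2q}\big(\lfloor q\rfloor+1-|Q|\big)$.

All three claims are immediate when $|Q|>q$. Let $|Q|\le q$, and assume them for larger sets.

*Step 3: the left boundary.* At $z=it$ we have $K+K^\dagger=t^2\Gamma$. Let $\Psi$ be any vector on $AB_1\dots B_n$, and let $\Phi=(1+K)^{-1}\Psi$. Convexity of the squared norm, claim 1 for $Q\cup R$, (V1) and (13) give
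$$
\|F_Q\Psi\|^2\le\sum_R\pi_R\|(1+itX_R)\Phi\|^2\le\langle\Phi|1+t^2\Gamma|\Phi\rangle\le\|\Psi\|^2.
$$
This proves claim 1.

*Step 4: the right boundary.* At $z=1+it$ we have $K+K^\dagger=2Y+(1+t^2)\Gamma$. Let $\psi\in A$ and $\phi=(1+K)^{-1}\psi\in A$. Fix $R$, and apply (V2) to $X_R$ and $\phi$, obtaining $\{\Pi_y\}$ and $u_y$. Because $F_{Q\cup R}$ does not act on $R$,
$$
T_R:=F_{Q\cup R}\,(1+zX_R)|\phi\rangle=\sum_y\big(F_{Q\cup R}|\phi+zu_y\rangle\big)\otimes\Pi_y.
$$
Lemma 2 and claim 2 for $Q\cup R$ give
$$
T_R^\dagger T_R\le\sum_y\|\phi+zu_y\|^2\,\Pi_y\le\|\phi\|^2+2X_R[\phi]+(1+t^2)\langle\phi|\Sigma_R|\phi\rangle.
$$
For the cross term we used that $\sum_y\langle\phi|u_y\rangle\Pi_y=X_R[\phi]$ is Hermitian and that $z+\bar z=2$.

We have $F_Q|\psi\rangle=\sum_R\pi_RT_R$. By convexity, (10) and (13),
$$
\langle\psi|F_Q^\dagger F_Q|\psi\rangle\le\sum_R\pi_RT_R^\dagger T_R\le\langle\phi|1+2Y+(1+t^2)\Gamma|\phi\rangle\le\|\psi\|^2.
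$$
This proves claim 2.

*Step 5: the derivative.* Differentiating (14) at zero gives
$$
F_Q'(0)=\sum_R\pi_RF_{Q\cup R}'(0)+\sum_R\pi_RX_R-Y-\Gamma.
$$
Claim 3 follows from (12) and $|Q\cup R|=|Q|+|R|$.

*Step 6: the maximum principle.* Put $F=F_\emptyset$. Let $\sigma$ be a full-rank state that is separable across $A:B_1\dots B_n$, and define
$$
f(z)=\operatorname{Tr}\big[\rho^{1-z/2}F(z)\,\sigma^{z/2}\big],
$$
with powers of $\rho$ taken on its support.

On the left boundary, claim 1 gives $|f(it)|\le1$. On the right boundary, the Cauchy–Schwarz inequality and claim 2 give
$$
|f(1+it)|^2\le\operatorname{Tr}\big[\sigma F(1+it)^\dagger F(1+it)\big]\le1,
$$
because $\sigma$ is a mixture of product vectors. The function $f$ grows at most polynomially, so the Phragmén–Lindelöf principle gives $|f|\le1$ on the whole strip.

Since $f(0)=1$, the real number
$$
f'(0)=\operatorname{Tr}\rho F'(0)-\tfrac12\operatorname{Tr}\rho(\ln\rho-\ln\sigma)
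$$
is at most zero. The infimum of the relative entropy over full-rank separable $\sigma$ is $D$, as one sees by mixing a minimizer with a small amount of the maximally mixed state. Hence $\operatorname{Tr}\rho F'(0)\le D/2$.

However, claim 3 gives $\operatorname{Tr}\rho F'(0)\ge D(\lfloor q\rfloor+1)/2q>D/2$. This is a contradiction. $\blacksquare$

**Proof of Theorem 2.** Apply Proposition 1 to the tests in (2), for which Lemma 1(a) gives $v=1$. For the trace-norm variation, use all Hermitian contractions. Lemma 1(b) with $\eta=\mathbb 1$ then gives $v=4d$. $\blacksquare$

**Proof of Theorem 1.** We prove a weighted statement that will also give Theorem 3. Let $\omega$ be a full-rank state on $A$. Let $\mathcal T$ be a nonempty convex set of operators $\tau\ge0$ on $A$ satisfying
$$
\operatorname{Tr}\tau\le1,\qquad\operatorname{Tr}\tau\omega^{-1}\le\kappa.
$$
Set $\rho=\omega^{1/2}J(\Lambda)\omega^{1/2}$, which is a state with $\rho_A=\omega$.

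Let $\mathcal W_R$ consist of all $W$ such that $-\eta\le W\le\eta$, where $\eta=\omega^{-1/2}\tau\omega^{-1/2}$ for some $\tau\in\mathcal T$. This set is convex. The variance bound $\Sigma=4(\operatorname{Tr}\eta)\eta$ from Lemma 1(b) satisfies
$$
\operatorname{Tr}\rho_A\Sigma=4\,(\operatorname{Tr}\tau\omega^{-1})(\operatorname{Tr}\tau)\le4\kappa.
$$

Apply Proposition 1 with $v=4\kappa$. The ensemble has average $\omega$, so the operators
$$
M_\alpha=p_\alpha\big(\omega^{-1/2}\rho_A^\alpha\omega^{-1/2}\big)^T
$$
form a POVM. With $\mathcal E_R$ as in (3), the separable state in (9) equals $\omega^{1/2}J(\mathcal E_R)\omega^{1/2}$. As $W$ ranges over $\mathcal W_R$, the operator $\omega^{1/2}W\omega^{1/2}$ ranges over the tests in (1) with $\tau\in\mathcal T$. Therefore
$$
\sup_{\tau\in\mathcal T}\big\|\tau^{1/2}J(\Lambda_R-\mathcal E_R)\tau^{1/2}\big\|_1\le\sqrt{8\kappa D_{\rm sep}(\rho)\frac{|R|}q}. \tag{15}
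$$

Now take $\omega=\mathbb 1/d$, let $\mathcal T$ be the set of all density operators, and put $\kappa=d$. This proves the variation with $D_{\rm sep}$, and (4) gives (5). $\blacksquare$

**Proof of Theorem 3.** Let $P$ be the spectral projector of $H$ for $[0,\Delta]$, and restrict $\Lambda$ to its range. Take transposes in an eigenbasis of $H$. On this range, use
$$
\omega=\frac{(1+H/E)^{-1}}{d_{\rm eff}},\qquad\mathcal T=\{\tau\ge0:\operatorname{Tr}\tau\le1,\ \operatorname{Tr}\tau H\le E\}.
$$
Then we may take $\kappa=2d_{\rm eff}$, and $D_{\rm sep}(\rho)\le\ln N(\Delta)$. When $q$ equals the right side of (8), the error in (15) is at most $\epsilon/2$ for $|R|=r$. (If $N(\Delta)=1$, the restricted channel is constant and $Q=\emptyset$ gives zero error.) Extend the POVM to all of $A$ by adding the element $1-P$.

It suffices to consider pure inputs $\Psi$ of mean energy at most $E$. The projected vector $P\Psi$ has its marginal covered by $\mathcal T$, so it contributes error at most $\epsilon/2$.

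Markov's inequality gives $\|\Psi-P\Psi\|^2\le E/\Delta=\epsilon^2/64$. Hence $|\Psi\rangle\langle\Psi|$ and $P|\Psi\rangle\langle\Psi|P$ differ by at most $\epsilon/4$ in trace norm. A difference of two channels has diamond norm at most $2$, so this adds at most $\epsilon/2$. $\blacksquare$

**Infinite-dimensional outputs.** In both of the last two proofs, the relevant input space is finite-dimensional. Compose each output with a channel that fixes a large finite-dimensional subspace and maps everything into it. This changes the channel by arbitrarily little in diamond norm.

Apply the finite-dimensional result with some $q'>q$ such that $\lfloor q'\rfloor=\lfloor q\rfloor$. The blanket still has size at most $q$, and the strictly smaller error bound absorbs the truncation error. So Theorems 1 and 3 hold for infinite-dimensional outputs.

## 5 Examples

We use the following test on a reference qubit and one output:
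$$
T=|00\rangle\langle11|+|11\rangle\langle00|-|01\rangle\langle01|-|10\rangle\langle10|.
$$
It has norm one. Its expectation on a product vector $u\otimes w$ is at most $-(|u_0w_1|-|u_1w_0|)^2\le0$.

Consequently, if some allowed input produces $\langle T\rangle>\epsilon$ at an output, then the reduced channel onto that output is more than $\epsilon$ from every measure-and-prepare channel. Call such an output *bad*. For $r=1$, every bad output must lie in the blanket.

**A channel with order $d/\epsilon^2$ bad outputs.** Let $k=\lfloor d/2\rfloor$ and $\ell=\lfloor1/(2\epsilon)\rfloor$. For $1/d\le\epsilon\le1/2$ we have $1\le\ell\le k$. Choose orthonormal input vectors $|x_b\rangle$ and $|y_a\rangle$, indexed by $a,b\in\mathbb Z_k$.

The outputs are qutrits with basis $|0\rangle,|1\rangle,|e\rangle$. They are labeled by triples $(b,a,j)$ with $a-b\in\{0,\dots,\ell-1\}$ modulo $k$ and $1\le j\le\ell$. There are $k\ell^2$ of them.

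Let $|\Omega_b\rangle$ be the product state in which outputs with first label $b$ are in $|0\rangle$ and all others are in $|e\rangle$. Let $|\Omega_{b,a,j}\rangle$ be the same state with output $(b,a,j)$ changed to $|1\rangle$. Define Kraus operators
$$
L_b=|\Omega_b\rangle\langle x_b|+\frac1\ell\sum_{a,j}|\Omega_{b,a,j}\rangle\langle y_a|,
$$
where the sum runs over outputs with first label $b$. Then
$$
L_b^\dagger L_b=|x_b\rangle\langle x_b|+\frac1\ell\sum_{a-b\in\{0,\dots,\ell-1\}}|y_a\rangle\langle y_a|.
$$
Each $a$ occurs for $\ell$ values of $b$, so these operators sum to the identity on the span of the chosen vectors. If $d$ is odd, add one Kraus operator that sends the remaining basis vector to any fixed state.

Fix an output $(b,a,j)$ and use the input $(|0\rangle|x_b\rangle+|1\rangle|y_a\rangle)/\sqrt2$. The reference and this output end in the state
$$
\frac12\Big(|\xi\rangle\langle\xi|+\frac{\ell-1}{\ell^2}|10\rangle\langle10|+\frac{\ell-1}\ell|1e\rangle\langle1e|\Big),\qquad|\xi\rangle=|00\rangle+\frac1\ell|11\rangle.
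$$
Therefore
$$
\langle T\rangle=\frac{\ell+1}{2\ell^2}>\frac1{2\ell}\ge\epsilon.
$$
All $k\ell^2$ outputs are bad. Since $k\ge d/3$ and $\ell\ge1/(4\epsilon)$, there are at least $d/(48\epsilon^2)$ of them.

**One output for each energy level.** Choose orthonormal vectors $|0\rangle,\dots,|s\rangle$ in the spectral subspace of $H$ for $[0,E/\epsilon^2]$, with $|0\rangle$ a ground state. Map their span isometrically into $s$ qubits: $|0\rangle$ goes to the all-zero string, and $|i\rangle$ goes to the string with a single one at position $i$. Extend this to a channel in any way.

The input $\sqrt{1-\epsilon^2}\,|0\rangle|0\rangle+\epsilon|1\rangle|i\rangle$ has mean energy at most $E$. At output $i$ it gives $\langle T\rangle=2\epsilon\sqrt{1-\epsilon^2}>\epsilon$. So all $s$ outputs are bad, and $s$ can be any finite number up to $N(E/\epsilon^2)-1$.

**Proof of Theorem 4.** The two examples prove the case $r=1$. For general $r$, we use the threshold schemes of Cleve, Gottesman and Lo [7]: any finite-dimensional system can be encoded into $2r-1$ shares so that any $r$ shares recover it exactly. Encode each bad output in this way, and regard the shares as the new outputs.

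Suppose there are $s$ bad outputs and $|Q|<rs$. Then some bad output has at most $r-1$ shares in $Q$, so $r$ of its shares form a region $R$ disjoint from $Q$. Decoding does not increase either norm, and it maps measure-and-prepare channels to measure-and-prepare channels. Hence $\Lambda_R$ is more than $\epsilon$ from every such channel. $\blacksquare$

**Bosonic modes.** Let $H$ be the total photon number of $m$ modes. Fix $m$ and $E$, and let $\epsilon\to0$. We have $N(\Delta)=\binom{\lfloor\Delta\rfloor+m}m$, and level $j\ge1$ has multiplicity $O(j^{m-1})$. Thus $d_{\rm eff}=O(\ln\Delta)$ for $m=1$, and $d_{\rm eff}=O(\Delta^{m-1})$ for $m\ge2$.

Theorems 3 and 4(b) give constants $c,C>0$, depending only on $m$ and $E$, such that for small $\epsilon$,
$$
\frac{c\,r}{\epsilon^{2m}}\le q^*_{H,E}(r,\epsilon)\le\frac{C\,r}{\epsilon^{2m}}\times\begin{cases}\ln^2(1/\epsilon),&m=1,\\ \ln(1/\epsilon),&m\ge2.\end{cases}
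$$
Up to logarithms, the worst-case error outside an optimal blanket of size $q$ is therefore $(r/q)^{1/(2m)}$.

## 6 Further discussion

For $1/d\le\epsilon\le1/2$, our bounds compare with earlier ones as follows.

| Result | Blanket size, in units of $r/\epsilon^2$ |
|---|---|
| Qi and Ranard [3] | at most $2d^6\ln d$, and at most $32d^5\ln d$ |
| Corrêa, Lami and Palazuelos [4] | at most $16d^4\ln d$ |
| Theorem 1 | at most $8d\ln d$ |
| Theorem 4 | at least $d/48$ |

The upper bounds hold for all $\epsilon$. References [3, 4] also give bounds that use the dimension of $R$, but these remain at least of order $d^2\ln d$.

Reference [3] further states a bound of order $d\ln d$ for inputs without a reference system. The estimate from which it is deduced there has a prefactor $d$, which appears to give $d^2\ln d$ instead. Theorem 1 establishes the order $d\ln d$ even with a reference.

### 6.1 Emergent classicality

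A blanket of order $d$ is needed for an elementary reason: the dynamics can send different two-dimensional subspaces of the input to different observers. Theorem 1 shows that, at fixed accuracy, no more elaborate encoding gains more than a logarithm over this one.

Equivalently, in any family of compatible channels on a $d$-level input, all but $8d\ln d/\epsilon^2$ are within $\epsilon$ of post-processings of one measurement.

One feature of [3] is not retained. There, the POVM arises by measuring the blanket itself, and the outcome approximately decorrelates $A$ from each remaining region. Our POVM comes from convex duality. We prove the conclusions of Theorems 1 and 2 of [3] with better bounds, but we do not claim that our POVM can be read from $Q$.

### 6.2 Earlier results and methods

Knott et al. [8] first treated energy-constrained inputs, and Colafranceschi et al. [9] refined their bounds. Both works exclude a fixed fraction of the $n$ outputs. For one mode, the bound of [9], optimized over its cutoff, decays as $n^{-1/13}$ up to logarithms. They also prove a lower bound $1/(2n)$ for a beam-splitter network. Section 5 identifies the worst-case exponent as $1/2$. Spectral truncation and Choi states weighted by the inverse energy are taken from these works.

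Growing a set of outputs until a bounded resource is exhausted is the strategy of [3], which builds on [2, 10]. The relative entropy of entanglement has served as such a resource in [11, 12].

Step 6 is a complex interpolation argument of the kind behind the multivariate trace inequalities of Sutter, Berta and Tomamichel [13]. Those methods were applied to monogamy in [14] and to products of dependent random matrices in [15]. Step 4 resembles the second-moment analysis of Oja's algorithm [16], whose matrix product is studied as an analytic function of the step size in [17].

The ingredients added here are the vector estimator of Lemma 1(b), whose variance adapts to the input state of each test, and the product (14), which lets the witness change as $Q$ grows.

Jeronimo, Wu and Xu recently proved optimal trace-norm de Finetti theorems [18] and a de Finetti theorem for full LOCC and PPT measurements [19]. Those results concern symmetric extensions of states. Here the outputs need no symmetry, and each region is tested with its own worst-case input.

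### 6.3 Future work

We do not know whether the factor $\ln d$ in (6) is necessary. By the variation of Theorem 1, it is not needed for channels whose Choi states have bounded $D_{\rm sep}$. We also make no claim of optimality for $\epsilon<1/d$.

It would be useful to know whether the same blanket size can be achieved by a measurement performed on $Q$, and whether (7) extends to the larger measurement classes of [19].

## Appendix A: Lemmas

**Lemma 1 (Variance bounds).**

*(a) If $W=\sum_yC_y\otimes\Pi_y$ as in (2), then $\mathbb 1$ is a variance bound for $W$.*

*(b) If $\eta\ge0$ acts on $A$ and $-\eta\le W\le\eta$, then $4(\operatorname{Tr}\eta)\eta$ is a variance bound for $W$.*

**Proof.** (a) We have $-1\le W\le1$, which gives (V1). For (V2), take $u_y=C_y\psi$.

(b) Write $W=\eta^{1/2}C\eta^{1/2}$ with $C$ a Hermitian contraction. Then $W^2\le\|\eta\|\,\eta$, which gives (V1).

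For (V2), diagonalize $\eta=\sum_a\eta_a|a\rangle\langle a|$ and put $s=\|\eta^{1/2}\psi\|$. If $s=0$, then $W|\psi\rangle=0$ and there is nothing to prove. Otherwise define operators $c_a$ on $R$ by
$$
C\eta^{1/2}|\psi\rangle=s\sum_a|a\rangle\otimes c_a.
$$
Since $C$ is a contraction, $\sum_ac_a^\dagger c_a\le1$. Also
$$
W|\psi\rangle=s\sum_a\sqrt{\eta_a}\,|a\rangle\otimes c_a.
$$

For $g\in\{1,i,-1,-i\}^d$, define
$$
c(g)=\sum_a\bar g_ac_a,\qquad\Pi_g=\frac1{2\cdot4^d}\,(1+c(g))^\dagger(1+c(g)),\qquad u_g=2s\sum_a\sqrt{\eta_a}\,g_a|a\rangle.
$$
Under the uniform distribution on $g$, the mean of $g_a\bar g_b$ is $\delta_{ab}$. The means of $g_ag_b$ and of all monomials of odd degree vanish. Therefore
$$
\sum_g\Pi_g=\tfrac12\Big(1+\sum_ac_a^\dagger c_a\Big)\le1,\qquad\sum_gg_a\Pi_g=\tfrac12c_a.
$$
Complete $\{\Pi_g\}$ to a POVM with one more outcome, and assign that outcome the zero vector. Then $\sum_g|u_g\rangle\otimes\Pi_g=W|\psi\rangle$, and
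$$
\|u_g\|^2=4s^2\operatorname{Tr}\eta=4(\operatorname{Tr}\eta)\langle\psi|\eta|\psi\rangle.\qquad\blacksquare
$$

The next lemma is a standard form of the operator Schwarz inequality.

**Lemma 2.** *Let $\{\Pi_y\}$ be a POVM on $R$, and let $V_y$ be linear maps between two other fixed Hilbert spaces. Then $V=\sum_yV_y\otimes\Pi_y$ satisfies*
$$
V^\dagger V\le\sum_yV_y^\dagger V_y\otimes\Pi_y.
$$

**Proof.** The difference of the two sides equals
$$
\sum_y(V_y\otimes1-V)^\dagger(1\otimes\Pi_y)(V_y\otimes1-V)\ge0.\qquad\blacksquare
$$

**Lemma 3 (Duality).** *In the setting of Proposition 1, fix $Q$ and numbers $\theta_R>0$. Suppose that no ensemble with average $\rho_A$ and no choice of states $\sigma_R^\alpha$ satisfy (9) for all regions disjoint from $Q$. Then there are $\pi_R$, $W_R\in\mathcal W_R$ and $Y$ satisfying (10) and (11), with $X_R=\theta_RW_R$.*

**Proof.** All regions below are disjoint from $Q$. At least one exists, since otherwise (9) would hold vacuously.

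Let $\mathcal S$ be the set of families
$$
(S_R)_R=\Big(\sum_\alpha p_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|\otimes\sigma_R^\alpha\Big)_R,
$$
where $\{p_\alpha,\psi_\alpha\}$ is a finite pure-state ensemble with average $\rho_A$. This set is a nonempty affine slice of the convex hull of a compact set in finite dimension. It is therefore convex and compact.

Consider
$$
G=\sum_R\pi_R\theta_R\big[\operatorname{Tr}W_R(\rho_{AR}-S_R)-\epsilon_R\big].
$$
It is affine in $(S_R)_R$. It is also affine in the variables $(\pi_R,\pi_RW_R)_R$, which range over a convex set.

By hypothesis, the supremum of $G$ over these variables is positive at each point of $\mathcal S$. This supremum is lower semicontinuous, so its minimum over $\mathcal S$ is positive. Sion's minimax theorem [20] gives one choice of $\pi_R$ and $W_R$ for which $G>0$ throughout $\mathcal S$.

For this choice, put
$$
\lambda(\psi)=\sum_R\pi_R\lambda_{\max}(X_R[\psi]),\qquad h'=\sum_R\pi_R\big(\operatorname{Tr}\rho X_R-\theta_R\epsilon_R\big).
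$$
Let $h$ be the maximum of $\sum_\alpha p_\alpha\lambda(\psi_\alpha)$ over pure-state ensembles with average $\rho_A$. Choosing $\sigma_R^\alpha$ to be a top eigenvector of $X_R[\psi_\alpha]$ shows that $h<h'$.

Let $\mathcal K$ be the convex hull of the pairs $(|\psi\rangle\langle\psi|,\lambda(\psi))$ over unit vectors $\psi$. It is compact, contains $(\rho_A,h)$, and does not contain $(\rho_A,h')$. So there are a real number $\beta$ and a Hermitian operator $Y_0$ such that
$$
\beta s-\operatorname{Tr}Y_0\gamma<\beta h'-\operatorname{Tr}Y_0\rho_A\quad\text{for all }(\gamma,s)\in\mathcal K.
$$
Evaluating at $(\rho_A,h)$ gives $\beta>0$, and we rescale so that $\beta=1$. Set
$$
Y=Y_0+(h'-\operatorname{Tr}Y_0\rho_A)\,\mathbb 1.
$$
Then $\lambda(\psi)\le\langle\psi|Y|\psi\rangle$ for unit vectors, and hence for all vectors by homogeneity. This is (10). Also $\operatorname{Tr}Y\rho_A=h'$, which is (11). $\blacksquare$
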